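\documentclass[oneside,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{babel}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Null and injective projections]{Self-similar sets with dense rotations and null, injective projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
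We construct planar homogeneous self-similar sets, with strong separation,
dense rotations and dimension arbitrarily close to $2$, whose projections in
a residual set of directions are injective and have zero length. Thus
dimension conservation fails for self-similar sets. We also show that every
planar self-similar measure with dense rotations, whose Fourier transform does
not vanish at infinity, has singular projections and Dirac slices in a
residual set of directions. Self-similar measures with such projections and
slices exist in every dimension $s\in(1,2]$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Identify $\R^{2}$ with $\C$, let $S$ be the unit circle, and for $u\in S$ set
$P_{u}z=\langle z,u\rangle=\re(z\overline{u})$. Consider a finite IFS
\begin{equation}
\{\varphi_{i}(z)=r_{i}O_{i}z+a_{i}\}_{i\in I},\qquad 0<r_{i}<1,\quad O_{i}\in O(2),\label{E:ifs}
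\end{equation}
its attractor $K$, and a self-similar measure
$\mu=\sum_{i\in I}p_{i}\cdot\varphi_{i}\mu$ with positive weights. The IFS has
dense rotations if the $O_{i}$ generate an infinite group. It is homogeneous
if all of its maps have the same linear part $z\mapsto\lambda z$, and it
satisfies the strong separation condition (SSC) if the sets $\varphi_{i}(K)$
are disjoint. Assume for now that the rotations are dense and that the set or
measure in question has dimension greater than $1$. We ask how much of
Marstrand's projection and slicing theorems remains true in \emph{every}
direction.

All projections have dimension $1$. This is due to Peres and Shmerkin
\cite{PS} for sets, and to Hochman and Shmerkin \cite{HS} and Falconer and Jin
\cite{FJ1} for measures. By Shmerkin and Solomyak \cite{SS}, the directions in
which $P_{u}K$ has zero length form a set of dimension zero. For the question
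of whether such directions exist at all, see Section 4 of \cite{BFVZ} and the
introduction of \cite{R1}.

Regarding slices, $K$ is called dimension conserving (DC) with respect to
$P_{u}$ if for some $\delta\ge0$
\begin{equation}
\delta+\dim_{H}\{t\in\R\::\:\dim_{H}(K\cap P_{u}^{-1}\{t\})\ge\delta\}\ge\dim_{H}K,\label{E:dc}
\end{equation}
where $\dim_{H}\emptyset=-\infty$. Furstenberg \cite{Fu} introduced this
notion, and verified it in all directions for strongly separated self-similar
sets without rotations. For dense rotations, Falconer and Jin \cite{FJ2}
obtained an approximate version outside a zero-dimensional set of directions.
In the homogeneous case with the SSC, Shmerkin \cite{Sh} and Wu \cite{W}
showed that no slice has dimension larger than $\dim_{H}K-1$.

Positive length and dimension conservation in every direction are known in
several situations. Rapaport \cite{R2} proved them for homogeneous systems
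with the SSC, provided $\lambda$ avoids a certain set of dimension zero. Jin
and Sahlsten \cite{JS2} proved them when the rotation angles satisfy a
simultaneous Diophantine condition, which excludes homogeneous systems. In
$\R^{d}$ with $d\ge3$, they showed \cite{JS1} that the corresponding
statements hold as soon as the rotations generate a dense subgroup of $SO(d)$,
and pointed out that their result for sets leaves the case $d=2$ unsettled.

In the opposite direction, Rapaport \cite{R1} found a homogeneous self-similar
\emph{measure}, with the SSC, dense rotations and dimension between $1$ and
$\log4/\log3$, which has singular projections and discrete typical slices in a
residual set of directions. (A set is residual if it contains a dense
$G_{\delta}$ set.) The survey \cite[Section 5.1]{Fa} describes this as an
example of a set with null projections. However, what is proven in \cite{R1}
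is the singularity of $P_{u}\mu$, and this does not determine the length of
its support.

Our main result gives a counterexample for sets. It has dimension as close to
$2$ as we wish, and all of its non-empty slices are single points. Complex
Pisot numbers are defined in Section \ref{S2}; they include all non-real
Gaussian integers of modulus greater than $1$.

\begin{thm}
\label{T:set}Let $\theta$ be a complex Pisot number with
$\arg\theta\notin\pi\Q$, and let $1\le s_{1}<s_{2}\le2$. Then there are
$k\ge1$ and a finite set $D\subset\Z[\theta]$ such that the IFS
\[
\{z\mapsto\theta^{-k}(z+d)\}_{d\in D}
\]
satisfies the SSC, its attractor $K$ satisfies $s_{1}<\dim_{H}K<s_{2}$, and for
all $u$ in a residual subset of $S$,
\begin{enumerate}
\item $P_{u}K$ has zero Lebesgue measure;
\item $P_{u}$ is injective on $K$.
\end{enumerate}
\end{thm}

So in each of these directions $K$ is the graph of a continuous function over
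a compact null set. The examples can be very simple. We shall see that (1) and
(2) hold, for a residual set of $u$, for the attractor of the nine maps
\[
z\mapsto\frac{z+a+b\ii}{7+\ii},\qquad a,b\in\{0,1,2\},
\]
which has dimension $\log9/\log\sqrt{50}>1$.

Given a compactly supported Borel probability measure $\nu$ on $\C$, let
$\{\nu_{u,z}\}_{z\in\C}$ be its conditional measures on the fibres of $P_{u}$,
and set
\[
\E(\nu)=\{u\in S\::\:P_{u}\nu\text{ is singular and }\nu_{u,z}=\delta_{z}\text{ for }\nu\text{-a.e. }z\}.
\]
When $P_{u}$ is injective on $K$ the left hand side of (\ref{E:dc}) is at most
$1$. Hence Theorem \ref{T:set} has the following consequence.

\begin{cor}
\label{C:dc}Let $K$ and $u$ be as in Theorem \ref{T:set}. Then $K$ is not DC
with respect to $P_{u}$, and $u\in\E(\nu)$ for every Borel probability measure
$\nu$ on $K$.
\end{cor}

In particular, both conclusions of the theorem of \cite{JS1} on sets are false
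in the plane. Taking $\nu$ to be the self-similar measure with equal weights
gives the main theorem of \cite{R1}, with Dirac slices in place of discrete
ones.

For measures no special construction is needed. Recall that a measure is
called Rajchman if its Fourier transform tends to $0$ at infinity. The next
theorem assumes neither homogeneity nor separation.

\begin{thm}
\label{T:meas}Let $\mu$ be a planar self-similar measure with dense rotations.
If $\mu$ is not Rajchman then $\E(\mu)$ is residual in $S$.
\end{thm}

By \cite[Proposition 3.2]{R1} this applies to the measure constructed there,
whose typical slices in a residual set of directions are therefore Dirac
masses. For Pisot systems we deduce the following.

\begin{thm}
\label{T:pisot}Let $\theta$ be a complex Pisot number with
$\arg\theta\notin\pi\Q$, and let $(p_{i})_{i\in I}$ be a positive probability
vector. For $a\in\C^{I}$ let $\mu_{a}$ be the self-similar measure with these
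weights for the IFS $\{z\mapsto\theta^{-1}(z+a_{i})\}_{i\in I}$.
\begin{enumerate}
\item If $a\in\Q(\theta)^{I}$, then either $\mu_{a}$ is absolutely continuous
with respect to area or $\E(\mu_{a})$ is residual.
\item If $|I|\ge3$, then for all $a$ in a residual subset of $\C^{I}$ the
measure $\mu_{a}$ is Rajchman and $\E(\mu_{a})$ is residual.
\end{enumerate}
\end{thm}

The second part shows that the converse of Theorem \ref{T:meas} is false. It
also allows us to reach dimension $2$.

\begin{cor}
\label{C:range}For every $s\in(1,2]$ there is a homogeneous planar self-similar
measure $\mu$, with dense rotations and $\dim_{H}\mu=s$, such that $\E(\mu)$ is
residual. If $s<2$ it can be chosen with the SSC.
\end{cor}

The SSC cannot hold when $s=2$. Since all projections have dimension $1$, the
defect $\dim_{H}\mu-\dim_{H}P_{u}\mu-\dim_{H}\mu_{u,z}$ never exceeds $s-1$.
The corollary says that this bound is attained for every $s$.

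Two questions are not settled here. We do not know whether a self-similar
\emph{set} with dense rotations and dimension exactly $2$ can have a null or
an injective projection. Nor do we know whether a homogeneous example, of
dimension greater than $1$, can exist when $\lambda^{-1}$ is not a complex
Pisot number. Under the SSC the possible values of $\lambda$ form a set of
dimension zero, by \cite{R2}.

Several of the ideas we use come from earlier work. The combination of complex
Pisot numbers with Baire's theorem is taken from \cite{R1}, which builds on
Erd\H{o}s \cite{E} and on Nazarov, Peres and Shmerkin \cite{NPS}. In
particular, Lemma \ref{L:baire} below is a general form of
\cite[Lemma 4.2]{R1}. The use of traces to keep the dilates of a Cantor set
close to the integers is classical in the theory of sets of uniqueness, see
\cite{Sa}. The weak limits in Section \ref{S4} are instances of generalized
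characters, see \cite{HMP}. Lemma \ref{L:ac} is a planar version of a result
of Br\'emont \cite{Br}, and Lemma \ref{L:raj} is a form of the classical
argument of Pisot and Salem; for the Rajchman property in higher dimensions
see \cite{R3,FY}. Residual sets of parameters with singular self-similar
measures on the line were obtained by Simon and V\'ag\'o \cite{SV}.

Section \ref{S2} contains the construction of $K$, and reduces Theorem
\ref{T:set} to a criterion which is proven in Section \ref{S3}. Theorem
\ref{T:meas} is proven in Section \ref{S4}, and Theorem \ref{T:pisot} and
Corollary \ref{C:range} in Section \ref{S5}.

\section{\label{S2}Construction of $K$}

Write $\|x\|$ for the distance from $x\in\R$ to $\Z$. For $\Xi\subset\C$ let
$A(\Xi)$ be the set of all $v\in S$ for which there are $\xi_{j}\in\Xi$ with
$|\xi_{j}|\to\infty$ and $\xi_{j}/|\xi_{j}|\to v$. Our sets will satisfy the
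following criterion, whose proof is given in Section \ref{S3}.

\begin{prop}
\label{P:crit}Let $K\subset\C$ be compact and non-empty, let $\Xi\subset\C$,
and suppose that for some $\delta<\frac{1}{2}$,
\begin{equation}
\|\langle z-w,\xi\rangle\|\le\delta\quad\text{for all }z,w\in K\text{ and }\xi\in\Xi.\label{E:crit}
\end{equation}
Then for all $u\in A(\Xi)$ outside a meagre subset of $S$, the map $P_{u}$ is
injective on $K$ and $P_{u}K$ has zero Lebesgue measure.
\end{prop}

We begin with an explicit family. Let $q\ge2$ be an integer, set
\[
\theta=3q+1+\ii\quad\text{and}\quad D=\{a+b\ii\::\:a,b\in\{0,\dots,q\}\},
\]
and let $K=\{\sum_{n\ge1}\theta^{-n}d_{n}:d_{n}\in D\}$ be the attractor of
$\{z\mapsto\theta^{-1}(z+d)\}_{d\in D}$. The only roots of unity in $\Q(\ii)$
are $\pm1$ and $\pm\ii$, and $0<\arg\theta<\pi/4$. So $\theta/\overline{\theta}$
is not a root of unity, that is $\arg\theta\notin\pi\Q$. We have
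\[
\diam K\le\frac{\sqrt{2}\,q}{|\theta|-1}<\frac{\sqrt{2}}{3}<\frac{1}{2},
\]
and in particular the SSC holds. Since $\theta^{n}K\subset\Z[\ii]+K$, condition
(\ref{E:crit}) holds with $\delta=\sqrt{2}/3$ and
$\Xi=\{\overline{\theta^{n}}\}_{n\ge0}$. Moreover $A(\Xi)=S$. Hence $P_{u}$ is
injective on $K$, with null image, for a residual set of $u$. The dimension of
$K$ is $2\log(q+1)/\log|\theta|$, which tends to $2$ as $q\to\infty$. The case
$q=2$ is the example from the introduction.

We now treat a general $\theta$.

\begin{defn}
A complex Pisot number is a non-real algebraic integer $\theta$, with
$|\theta|>1$, whose Galois conjugates other than $\theta$ and
$\overline{\theta}$ all lie in the open unit disc.
\end{defn}

Fix such a $\theta$ with $\arg\theta\notin\pi\Q$, and let $m\ge2$ be its
degree. Let $\sigma_{1},\dots,\sigma_{m}$ be the embeddings of $\Q(\theta)$ in
$\C$, where $\sigma_{1}\beta=\beta$ and $\sigma_{2}\beta=\overline{\beta}$.
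Choose $\rho\in(0,1)$ with $|\sigma_{l}\theta|\le\rho$ for $3\le l\le m$. The
trace of an algebraic integer is an integer, so
\begin{equation}
\Tr\beta=2\re\beta+\sum_{l=3}^{m}\sigma_{l}\beta\in\Z\quad\text{for all }\beta\in\Z[\theta].\label{E:trace}
\end{equation}
Set $\eta=\frac{1-\rho}{8(m+2)}$, and for $k\ge1$ let
\[
D_{k}=\{d\in\Z[\theta]\::\:|d|\le\eta|\theta|^{k}\text{ and }|\sigma_{l}d|\le\eta\text{ for }3\le l\le m\}.
\]
The proof of the following lemma is postponed to the end of the section.

\begin{lem}
\label{L:digits}Distinct elements of $D_{k}$ are at distance at least $1$ from
each other. There is $c_{0}>0$ such that $|D_{k}|\ge c_{0}|\theta|^{2k}$ for
all $k\ge1$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{T:set}]
Fix $s\in(s_{1},s_{2})$. Since $s<2$, Lemma \ref{L:digits} shows that for all
large $k$ there is $D\subset D_{k}$ with $|D|=\lfloor|\theta|^{ks}\rfloor$. Take
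$k$ so large that also
\[
|\theta|^{k}\ge2\quad\text{and}\quad s_{1}<\frac{\log|D|}{k\log|\theta|}<s_{2}.
\]
The attractor is $K=\{\sum_{n\ge1}\theta^{-kn}d_{n}:d_{n}\in D\}$, and every
$z\in K$ satisfies
\[
|z|\le\frac{\eta|\theta|^{k}}{|\theta|^{k}-1}\le2\eta.
\]
As $4\eta<1$, the sets $K+d$ with $d\in D$ are disjoint. So the SSC holds, and
$\dim_{H}K=\log|D|/(k\log|\theta|)$ lies in $(s_{1},s_{2})$.

Let $z=\sum_{n\ge1}\theta^{-kn}d_{n}\in K$ and $N\ge1$. Then
$\theta^{kN}z=\beta+z'$, where $z'\in K$ and
$\beta=\sum_{n=1}^{N}\theta^{k(N-n)}d_{n}\in\Z[\theta]$. For $l\ge3$ we have
$|\sigma_{l}\beta|\le\eta/(1-\rho)$. Hence by (\ref{E:trace}),
\[
\|\langle z,2\overline{\theta^{kN}}\rangle\|=\|2\re\beta+2\re z'\|\le\frac{(m-2)\eta}{1-\rho}+4\eta\le\frac{1}{8}.
\]
Thus (\ref{E:crit}) holds with $\delta=\frac{1}{4}$ and
$\Xi=\{2\overline{\theta^{kN}}\}_{N\ge1}$. From $\arg\theta\notin\pi\Q$ we get
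$A(\Xi)=S$, and the theorem follows from Proposition \ref{P:crit}.
\end{proof}

\subsection*{Proof of Lemma \ref{L:digits}}

Let $d,d'\in D_{k}$ be distinct. The norm of $d-d'$ is a non-zero integer and
$2\eta\le1$, so
\[
1\le|d-d'|^{2}\prod_{l=3}^{m}|\sigma_{l}(d-d')|\le|d-d'|^{2}.
\]

For the second claim, recall that $(\sigma_{1},\dots,\sigma_{m})$ embeds
$\Z[\theta]$ as a lattice $\Lambda$ in the $m$-dimensional real vector space
\begin{equation}
V=\{v\in\C^{m}\::\:v_{l'}=\overline{v_{l}}\text{ whenever }\sigma_{l'}=\overline{\sigma_{l}}\}.\label{E:V}
\end{equation}
The volume of
\[
Q=\{v\in V\::\:|v_{1}|\le\tfrac{1}{2}\eta|\theta|^{k}\text{ and }|v_{l}|\le\tfrac{1}{2}\eta\text{ for }3\le l\le m\}
\]
is a positive constant times $|\theta|^{2k}$. The average of
$|\Lambda\cap(Q+v)|$, over $v$ in a fundamental domain of $\Lambda$, is
$\mathrm{vol}(Q)/\mathrm{covol}(\Lambda)$. So some translate of $Q$ contains at
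least $c_{0}|\theta|^{2k}$ points of $\Lambda$, with $c_{0}>0$ independent of
$k$. Subtracting one of these points from each of them gives equally many
points of $\Lambda\cap2Q$, and these are the images of elements of $D_{k}$.
\qed

\section{\label{S3}Proof of Proposition \ref{P:crit}}

For $u\in S$ write $u^{\perp}=\ii u$. Given $\Xi\subset\C$, let $G(\Xi)$ be the
set of all $u\in S$ with the following property: for every $\tau\in\R$ there
are $\xi_{j}\in\Xi$ with
\[
|\xi_{j}|\to\infty\quad\text{and}\quad\langle\xi_{j},u^{\perp}\rangle\to\tau.
\]

\begin{lem}
\label{L:baire}For every $\Xi\subset\C$ the set $A(\Xi)\setminus G(\Xi)$ is
meagre in $S$.
\end{lem}

\begin{proof}
For $n\ge1$ and a non-empty open interval $J$ with rational endpoints, set
\[
U_{n,J}=\{u\in S\::\:\langle\xi,u^{\perp}\rangle\in J\text{ for some }\xi\in\Xi\text{ with }|\xi|>n\}.
\]
These sets are open and their intersection is $G(\Xi)$. The boundary of an open
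set is nowhere dense, so it is enough to show that $A(\Xi)$ is contained in
the closure of each $U_{n,J}$.

Let $v\in A(\Xi)$ and $\tau\in J$, and take $\xi_{j}\in\Xi$ with
$|\xi_{j}|\to\infty$ and $\xi_{j}/|\xi_{j}|\to v$. For large $j$ set
\[
\psi_{j}=\arcsin(\tau/|\xi_{j}|)\quad\text{and}\quad u_{j}=e^{-\ii\psi_{j}}\xi_{j}/|\xi_{j}|.
\]
Then $\langle\xi_{j},u_{j}^{\perp}\rangle=|\xi_{j}|\sin\psi_{j}=\tau$. So
$u_{j}\in U_{n,J}$ for large $j$, and $u_{j}\to v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:crit}]
By Lemma \ref{L:baire} it suffices to prove both claims for $u\in G(\Xi)$.

Suppose that $z,w\in K$ are distinct and $P_{u}z=P_{u}w$. Then $z-w=yu^{\perp}$
for some real $y\ne0$. Choose $\xi_{j}\in\Xi$ with
$\langle\xi_{j},u^{\perp}\rangle\to1/(2y)$. Then
$\langle z-w,\xi_{j}\rangle\to\frac{1}{2}$, which contradicts (\ref{E:crit}).
So $P_{u}$ is injective on $K$.

Next choose $\xi_{j}=t_{j}u+\tau_{j}u^{\perp}\in\Xi$, where $t_{j},\tau_{j}\in\R$,
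with $\tau_{j}\to0$ and $|t_{j}|\to\infty$. Fix $w\in K$ and
$\delta'\in(\delta,\frac{1}{2})$, and let $E=P_{u}(K-w)$. By (\ref{E:crit}), for
all large $j$,
\[
\|t_{j}x\|\le\delta+|\tau_{j}|\diam K\le\delta'\quad\text{for every }x\in E.
\]
For any bounded interval $J$, the length of $\{x\in J:\|t_{j}x\|\le\delta'\}$
tends to $2\delta'|J|$ as $j\to\infty$. Hence $E\cap J$ has length at most
$2\delta'|J|$. Since $2\delta'<1$, the set $E$ has no Lebesgue density points,
and so it is null.
\end{proof}

\begin{rem}
The proposition also applies to products of Cantor sets, which is the setting
of \cite{NPS}. For an integer $N\ge6$ let $C_{N}\subset[0,\frac{1}{5}]$ be the
set of sums $\sum_{n\ge1}d_{n}N^{-n}$ with integer digits $0\le d_{n}\le(N-1)/5$.
Its dimension tends to $1$ as $N\to\infty$. Suppose that
$\log N/\log M\notin\Q$, and take $K=C_{N}+\ii C_{M}$ and
$\Xi=\{N^{a}+\ii M^{b}\}_{a,b\ge0}$. Then (\ref{E:crit}) holds with
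$\delta=\frac{2}{5}$, and $A(\Xi)$ contains all directions in the first
quadrant. So $C_{N}+tC_{M}$ is null for a residual set of $t>0$.
\end{rem}

\section{\label{S4}Proof of Theorem \ref{T:meas}}

Write $e(x)=e^{2\pi\ii x}$ and $e_{\xi}(z)=e(\langle z,\xi\rangle)$, and let
$\F(\nu)(\xi)=\int e_{\xi}\,d\nu$ be the Fourier transform of a measure $\nu$ on
$\C$. Let $\mu$ be a self-similar measure for an IFS (\ref{E:ifs}) with dense
rotations and attractor $K$, and assume that
\[
c:=\limsup_{|\xi|\to\infty}|\F(\mu)(\xi)|>0.
\]
For a finite word $\alpha=i_{1}\dots i_{n}\in I^{*}$ set
$\varphi_{\alpha}=\varphi_{i_{1}}\circ\dots\circ\varphi_{i_{n}}$ and
$p_{\alpha}=p_{i_{1}}\cdots p_{i_{n}}$, and let $r_{\alpha}O_{\alpha}$ be the
linear part of $\varphi_{\alpha}$. Then
\begin{equation}
\varphi_{\alpha}\mu\le p_{\alpha}^{-1}\mu\quad\text{and}\quad|\F(\varphi_{\alpha}\mu)(\xi)|=|\F(\mu)(r_{\alpha}O_{\alpha}^{-1}\xi)|.\label{E:cyl}
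\end{equation}
We say that $\xi_{j}$ escapes in direction $v\in S$ if $|\xi_{j}|\to\infty$ and
$\xi_{j}/|\xi_{j}|\to v$.

\begin{lem}
\label{L:all}For every $v\in S$ there is a sequence $\xi_{j}$, escaping in
direction $v$, with $|\F(\mu)(\xi_{j})|\to c$.
\end{lem}

\begin{proof}
Let $W$ be the set of all $v$ with this property. It is non-empty since $S$ is
compact, and closed by a diagonal argument. Let $v\in W$, with corresponding
sequence $\xi_{j}$. By self-similarity,
\[
|\F(\mu)(\xi_{j})|\le\sum_{i\in I}p_{i}|\F(\mu)(r_{i}O_{i}^{-1}\xi_{j})|.
\]
The left hand side tends to $c$, while each of the sequences
$|\F(\mu)(r_{i}O_{i}^{-1}\xi_{j})|$ has upper limit at most $c$. As the weights
are positive, each of these sequences tends to $c$. Thus $O_{i}^{-1}W\subset W$
for all $i$.

It follows that $W$ is invariant under the closed semigroup generated by the
$O_{i}^{-1}$. A closed subsemigroup of a compact group is a group. This group
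is infinite, so it contains $SO(2)$. Hence $W=S$.
\end{proof}

Let $\mathbb{B}$ be the closed unit ball of $L^{2}(\mu)$ with the weak topology,
which is compact and metrizable. For $v\in S$ let $X(v)\subset\mathbb{B}$ be
the set of weak limits of sequences $e_{\xi_{j}}$, where $\xi_{j}$ escapes in
direction $v$. Every $\chi\in X(v)$ satisfies $|\chi|\le1$ almost everywhere,
because this condition defines a closed convex subset of $L^{2}(\mu)$.

\begin{lem}
\label{L:cover}For every $v\in S$ there is a countable family
$\{\chi_{\alpha}\}_{\alpha\in I^{*}}\subset X(v)$ such that, for $\mu$-a.e. $z$,
we have $\chi_{\alpha}(z)\ne0$ for some $\alpha$.
\end{lem}

\begin{proof}
Let $\alpha\in I^{*}$. By (\ref{E:cyl}) and Lemma \ref{L:all}, applied to
$O_{\alpha}^{-1}v$, there is a sequence $\xi_{j}$ escaping in direction $v$ with
$|\F(\varphi_{\alpha}\mu)(\xi_{j})|\to c$. Along a subsequence, $e_{\xi_{j}}$
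converges weakly to a Borel function $\chi_{\alpha}\in X(v)$. Since
$\varphi_{\alpha}\mu$ has a bounded density with respect to $\mu$,
\[
c=\Bigl|\int\chi_{\alpha}\,d\varphi_{\alpha}\mu\Bigr|\le\varphi_{\alpha}\mu\{\chi_{\alpha}\ne0\}.
\]
So the set $Z$, on which all of the $\chi_{\alpha}$ vanish, satisfies
$\varphi_{\alpha}\mu(Z)\le1-c$ for every $\alpha$.

Let $\Pi:I^{\mathbb{N}}\to K$ be the coding map, and give $I^{\mathbb{N}}$ the
Bernoulli measure with weights $(p_{i})$. Then $\varphi_{\alpha}\mu(Z)$ is the
conditional probability of $\Pi^{-1}Z$ given the cylinder $[\alpha]$. By the
martingale convergence theorem, the indicator of $\Pi^{-1}Z$ is almost surely
at most $1-c$. Hence $\mu(Z)=0$.
\end{proof}

\begin{lem}
\label{L:limit}There is a residual set $B\subset S$ with the following
property. For all $u\in B$, $\chi\in X(u)$ and $\tau\in\R$, there are
$t_{j}\in\R$ with $|t_{j}|\to\infty$ and
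\[
e_{t_{j}u}\to\chi\cdot e_{-\tau u^{\perp}}\quad\text{weakly in }L^{2}(\mu).
\]
\end{lem}

\begin{proof}
Let $\mathcal{U}$ be a countable base for the topology of $\mathbb{B}$. For
$U\in\mathcal{U}$ write $\Xi_{U}=\{\xi\in\C:e_{\xi}\in U\}$, and set
\[
B=S\setminus\bigcup_{U\in\mathcal{U}}\bigl(A(\Xi_{U})\setminus G(\Xi_{U})\bigr).
\]
This set is residual by Lemma \ref{L:baire}.

Let $u\in B$, $\chi\in X(u)$ and $\tau\in\R$, and let $U_{j}\in\mathcal{U}$ be
neighbourhoods of $\chi$ which shrink to $\chi$. From $\chi\in X(u)$ we get
$u\in A(\Xi_{U_{j}})$, and so $u\in G(\Xi_{U_{j}})$. Hence there are
$\xi_{j}=t_{j}u+\tau_{j}u^{\perp}$ with
\[
e_{\xi_{j}}\in U_{j},\qquad|\xi_{j}|>j\quad\text{and}\quad|\tau_{j}-\tau|<1/j.
\]
Then $|t_{j}|\to\infty$ and $e_{t_{j}u}=e_{\xi_{j}}\cdot e_{-\tau_{j}u^{\perp}}$.
The first factor tends weakly to $\chi$, and the second tends to
$e_{-\tau u^{\perp}}$ uniformly on $K$. This proves the lemma.
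\end{proof}

\begin{proof}[Proof of Theorem \ref{T:meas}]
We show that $B\subset\E(\mu)$. Fix $u\in B$, let
$\{\chi_{\alpha}\}\subset X(u)$ be given by Lemma \ref{L:cover}, and set
$\tau_{0}=(1+\diam K)^{-1}$. The subspace
\[
H=\{g\circ P_{u}\::\:g\in L^{2}(P_{u}\mu)\}
\]
of $L^{2}(\mu)$ is closed, hence weakly closed, and it contains $e_{tu}$ for all
$t\in\R$. By Lemma \ref{L:limit}, with $\tau=0$ and with $\tau=\tau_{0}$, there
are Borel functions $g_{\alpha},h_{\alpha}\in L^{2}(P_{u}\mu)$ such that
$\mu$-almost everywhere
\begin{equation}
\chi_{\alpha}=g_{\alpha}\circ P_{u}\quad\text{and}\quad\chi_{\alpha}\cdot e_{-\tau_{0}u^{\perp}}=h_{\alpha}\circ P_{u}.\label{E:gh}
\end{equation}
Moreover, $g_{\alpha}$ is a weak limit in $L^{2}(P_{u}\mu)$ of functions
$x\mapsto e(t_{j}x)$ with $|t_{j}|\to\infty$.

Let $\nu$ be the absolutely continuous part of $P_{u}\mu$. It is the restriction
of $P_{u}\mu$ to a Borel set. So by weak convergence and the Riemann--Lebesgue
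lemma,
\[
\int|g_{\alpha}|^{2}\,d\nu=\lim_{j\to\infty}\int e(t_{j}x)\overline{g_{\alpha}(x)}\,d\nu(x)=0.
\]
But the union of the sets $\{g_{\alpha}\ne0\}$ has full $P_{u}\mu$-measure.
Hence $\nu=0$, and $P_{u}\mu$ is singular.

Let $Y$ be the set of all $z\in K$ at which (\ref{E:gh}) holds for every
$\alpha$, and at which some $\chi_{\alpha}$ is non-zero. Then $\mu(Y)=1$. Suppose
that $z,w\in Y$ and $P_{u}z=P_{u}w$, and choose $\alpha$ with
$\chi_{\alpha}(z)\ne0$. The first identity in (\ref{E:gh}) gives
$\chi_{\alpha}(w)=\chi_{\alpha}(z)$, and then the second gives
$\tau_{0}\langle z-w,u^{\perp}\rangle\in\Z$. As $\tau_{0}\diam K<1$, it follows
that $z=w$. So $P_{u}$ is injective on $Y$. For $\mu$-a.e. $z\in Y$ the measure
$\mu_{u,z}$ is carried by $Y\cap P_{u}^{-1}\{P_{u}z\}=\{z\}$, which completes the
proof.
\end{proof}

\section{\label{S5}Proofs of Theorem \ref{T:pisot} and Corollary \ref{C:range}}

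Let $\theta$, $(p_{i})_{i\in I}$ and $\mu_{a}$ be as in Theorem \ref{T:pisot}, and
let $m$, $\sigma_{l}$ and $\rho$ be as in Section \ref{S2}. Let
$(d_{n})_{n\in\Z}$ be independent random variables with law
$\sum_{i}p_{i}\delta_{a_{i}}$. Then $\mu_{a}$ is the law of
$X=\sum_{n\ge1}\theta^{-n}d_{n}$. Therefore, for $y\in\C$,
\begin{equation}
\F(\mu_{a})(2\overline{y})=\prod_{n\ge1}M_{a}(\theta^{-n}y),\quad\text{where }M_{a}(y)=\sum_{i\in I}p_{i}\,e(2\re(ya_{i})).\label{E:prod}
\end{equation}

\begin{lem}
\label{L:ac}If $a\in\Q(\theta)^{I}$ and $\mu_{a}$ is Rajchman, then $\mu_{a}$ is
absolutely continuous.
\end{lem}

\begin{proof}
After multiplying $a$ by a positive integer we may assume that
$a\in\Z[\theta]^{I}$. Set $b_{N}=\sum_{n=0}^{N-1}\theta^{n}d_{-n}$, so that
$\theta^{N}X$ has the same law as $b_{N}+X$. For $l\ge3$ the limit
$Y_{l}=-\lim_{N}\sigma_{l}b_{N}$ exists, and the random vector
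\[
Z=(X,\overline{X},Y_{3},\dots,Y_{m})
\]
takes values in the space $V$ from (\ref{E:V}). For $\beta\in\Z[\theta]$ define
$L_{\beta}:V\to\R$ by $L_{\beta}v=\sum_{l=1}^{m}\sigma_{l}(\beta)v_{l}$. By
(\ref{E:trace}), the number $2\re(\beta(b_{N}+X))$ is congruent modulo $1$ to
\[
2\re(\beta X)-\sum_{l=3}^{m}\sigma_{l}(\beta)\sigma_{l}(b_{N}),
\]
which tends to $L_{\beta}Z$. So for $\beta\ne0$, by bounded convergence,
\[
\mathbb{E}\bigl(e(L_{\beta}Z)\bigr)=\lim_{N\to\infty}\F(\mu_{a})(2\overline{\beta\theta^{N}})=0.
\]

Let $T=(L_{1},L_{\theta},\dots,L_{\theta^{m-1}}):V\to\R^{m}$. We have shown that
all non-trivial Fourier coefficients of the law of $TZ$ modulo $\Z^{m}$ vanish.
So this law is Haar measure, and the law of $TZ$ is absolutely continuous on
$\R^{m}$. The map $T$ is given by an invertible Vandermonde matrix, so it is an
isomorphism. Hence the law of $Z$ is absolutely continuous on $V$. Its image
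under the linear surjection $v\mapsto v_{1}$ from $V$ to $\C$ is $\mu_{a}$, and
the lemma follows.
\end{proof}

From now on assume that $I=\{1,\dots,q\}$ with $q\ge3$.

\begin{lem}
\label{L:dense}The set of $a\in\C^{I}$ for which $\mu_{a}$ is not Rajchman is
dense.
\end{lem}

\begin{proof}
The ring $R=\Z[\theta,\theta^{-1}]$ is dense in $\C$, since it contains the
lattices $\theta^{-n}(\Z+\theta\Z)$. Let $b\in R$. For large $n$ we have
$\theta^{n}b\in\Z[\theta]$, so $\|2\re(\theta^{n}b)\|=O(\rho^{n})$ by
(\ref{E:trace}). For $n<0$ this quantity is at most $2|b||\theta|^{n}$. Thus
\begin{equation}
\sum_{n\in\Z}\|2\re(\theta^{n}b)\|<\infty\quad\text{for all }b\in R.\label{E:sum}
\end{equation}
Consequently $\sum_{n\in\Z}|1-M_{a}(\theta^{n})|<\infty$ for $a\in R^{I}$. If in
addition $M_{a}(\theta^{n})\ne0$ for all $n\in\Z$, then by (\ref{E:prod})
\[
|\F(\mu_{a})(2\overline{\theta^{N}})|\ge\prod_{n\in\Z}|M_{a}(\theta^{n})|>0\quad\text{for all }N\ge1,
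\]
and $\mu_{a}$ is not Rajchman.

It remains to see that such vectors $a$ are dense. As $q\ge3$ we may assume that
$p_{q}<\frac{1}{2}$. Fix any $a_{1},\dots,a_{q-1}\in R$. By (\ref{E:sum}), the
sum of the first $q-1$ terms of $M_{a}(\theta^{n})$ tends to $1-p_{q}>p_{q}$ as
$|n|\to\infty$. So there is $n_{0}$ such that $M_{a}(\theta^{n})\ne0$ for all
$|n|>n_{0}$ and all $a_{q}\in\C$. For each $|n|\le n_{0}$, the equation
$M_{a}(\theta^{n})=0$ allows at most one value of $2\re(\theta^{n}a_{q})$ modulo
$1$. So it confines $a_{q}$ to a discrete family of parallel lines. The
complement of these finitely many families is open and dense, hence the points
of $R$ which lie in it are dense in $\C$.
\end{proof}

\begin{lem}
\label{L:gdelta}The set
$\mathcal{G}=\{(a,u)\in\C^{I}\times S:u\in\E(\mu_{a})\}$ is a $G_{\delta}$ set.
\end{lem}

\begin{proof}
The measure $P_{u}\mu_{a}$ is singular if and only if for every $n\ge1$ there is
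$f\in C_{c}(\R)$, with $0\le f\le1$ and $\int f\,dx<1/n$, such that
\begin{equation}
\int f(P_{u}z)\,d\mu_{a}(z)>1-1/n.\label{E:open1}
\end{equation}
The slice through $z$ equals $\delta_{z}$ for $\mu_{a}$-a.e. $z$ if and only if
$P_{u^{\perp}}$ agrees $\mu_{a}$-almost everywhere with a Borel function of
$P_{u}$. Since $C_{c}(\R)$ is dense in $L^{2}(P_{u}\mu_{a})$, this holds if and
only if for every $n\ge1$ there is $g\in C_{c}(\R)$ such that
\begin{equation}
\int|P_{u^{\perp}}z-g(P_{u}z)|^{2}\,d\mu_{a}(z)<1/n.\label{E:open2}
\end{equation}
The coding map $(a,\omega)\mapsto\sum_{n\ge1}\theta^{-n}a_{\omega_{n}}$ is
continuous on $\C^{I}\times I^{\mathbb{N}}$. So for fixed $f$, $g$ and $n$,
conditions (\ref{E:open1}) and (\ref{E:open2}) define open sets of pairs
$(a,u)$. Taking unions over $f$ and over $g$, and then the intersection over
$n$, proves the lemma.
\end{proof}

\begin{lem}
\label{L:raj}If $a_{1}\ne a_{2}$ and
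$(a_{3}-a_{1})/(a_{2}-a_{1})\notin\Q(\theta)$, then $\mu_{a}$ is Rajchman.
\end{lem}

\begin{proof}
Suppose that $|\F(\mu_{a})(2\overline{y_{j}})|\ge c>0$ and $|y_{j}|\to\infty$.
Write $y_{j}=\beta_{j}\theta^{N_{j}}$ with $N_{j}\in\Z$ and
$1\le|\beta_{j}|<|\theta|$. We may assume that $\beta_{j}\to\beta\ne0$. Since
$|M_{a}|\le1$, formula (\ref{E:prod}) gives
$\prod_{n=0}^{N}|M_{a}(\beta_{j}\theta^{n})|\ge c$ whenever $N_{j}>N$. Letting
$j\to\infty$, and then $N\to\infty$, we find that
$|M_{a}(\beta\theta^{n})|\to1$. The weights are positive, so for $i\in I$ and
$\gamma=\beta(a_{i}-a_{1})$,
\[
\|2\re(\gamma\theta^{n})\|\to0\quad\text{as }n\to\infty.
\]
We claim that this forces $\gamma\in\Q(\theta)$. Applied with $i=2$ and $i=3$,
the claim contradicts the assumption of the lemma.

Let $k_{n}$ be an integer nearest to $2\re(\gamma\theta^{n})$, and let
$\sum_{l=0}^{m}c_{l}x^{l}$ be the minimal polynomial of $\theta$. The integers
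$\sum_{l}c_{l}k_{n+l}$ tend to $0$, so they vanish for all $n$ from some $n_{0}$
on. The trace form is non-degenerate, hence there is $\gamma'\in\Q(\theta)$ with
$\Tr(\gamma'\theta^{n})=k_{n}$ for $n_{0}\le n<n_{0}+m$. Both sides satisfy the
same recurrence, so they agree for all $n\ge n_{0}$. As $|\sigma_{l}\theta|<1$
for $l\ge3$, we get $\re((\gamma-\gamma')\theta^{n})\to0$. Since
$\theta\notin\R$, the map $z\mapsto(\re z,\re(\theta z))$ is a real linear
isomorphism. Therefore $(\gamma-\gamma')\theta^{n}\to0$, and so
$\gamma=\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pisot}]
The first part follows from Lemma \ref{L:ac} and Theorem \ref{T:meas}.

For the second part, Lemma \ref{L:dense} and Theorem \ref{T:meas} show that
$\mathcal{G}$ is dense in $\C^{I}\times S$. By Lemma \ref{L:gdelta} it is
residual. The Kuratowski--Ulam theorem \cite[Chapter 15]{O} now shows that its
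section $\E(\mu_{a})$ is residual in $S$ for a residual set of $a$. By Lemma
\ref{L:raj}, $\mu_{a}$ is Rajchman for all $a$ outside a countable union of
complex hyperplanes, and such a union is meagre.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:range}]
Suppose first that $s<2$. Take an IFS from Theorem \ref{T:set} with
$\dim_{H}K>s$, and let $r$ be its contraction ratio. By the SSC, the
self-similar measure with weights $(p_{d})_{d\in D}$ has dimension
$\sum_{d}p_{d}\log p_{d}/\log r$. As the positive weights vary this takes every
value in $(0,\dim_{H}K]$, and in particular the value $s$. Corollary
\ref{C:dc} completes this case.

For $s=2$ we use a theorem of Feng \cite[Theorem 1.9]{Fe}. In the setting of
Theorem \ref{T:pisot} it states that if $|\theta|>2$, then
\[
\dim_{H}\mu_{a}=\min\Bigl\{2,\frac{-\sum_{i}p_{i}\log p_{i}}{\log|\theta|}\Bigr\}
\]
for all $a$ outside a meagre subset of $\C^{I}$. Take $\theta=2+\ii$, for which
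$\arg\theta\notin\pi\Q$ as in Section \ref{S2}, and five equal weights. Then
$|\theta|=\sqrt{5}>2$ and the right hand side equals $2$. Together with the
second part of Theorem \ref{T:pisot}, this shows that for a residual set of $a$
we have $\dim_{H}\mu_{a}=2$ and $\E(\mu_{a})$ is residual.
\end{proof}

\end{document}
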